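# Distinguished principal series of GL(n) by Nakayama's lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Matringe's classification of the principal series of $GL_n(K)$ distinguished by $GL_n(F)$, for $K/F$ a quadratic extension of $p$-adic fields. Earlier proofs obtain a necessary condition from an orbit analysis, and then construct invariant functionals by a separate argument. We show that, by Nakayama's lemma, the orbit condition is automatically sufficient, so no construction is needed.

## 1. The theorem, earlier proofs, and what is new

Let $K/F$ be a quadratic extension of $p$-adic fields, with conjugation $\sigma:z\mapsto\bar z$. Absolute values are normalized, so $|x|_K=|x|_F^2$ for $x\in F$. Put $G=GL_n(K)$ and $H=GL_n(F)$, and let $B\subset G$ be the upper triangular subgroup. All representations and characters are smooth and complex.

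Given characters $\chi_1,\dots,\chi_n$ of $K^\times$, put
$$\chi(b)=\prod_i\chi_i(b_{ii}),\qquad \delta_B(b)=\prod_{i<j}|b_{ii}/b_{jj}|_K,\qquad \pi(\chi)=\operatorname{Ind}_B^G(\chi\delta_B^{1/2}),$$
where $\operatorname{Ind}$ is unnormalized induction. We call $\pi(\chi)$ *distinguished* if $\operatorname{Hom}_H(\pi(\chi),\mathbb C)\ne0$.

**Theorem.** *The representation $\pi(\chi)$ is distinguished if and only if there is $w\in\mathfrak S_n$ with $w^2=1$ such that*
$$\chi_{w(i)}^\sigma=\chi_i^{-1}\ \text{ whenever } w(i)\neq i,\qquad \chi_i|_{F^\times}=1\ \text{ whenever } w(i)=i.$$

Listing the 2-cycles of $w$ first, the condition says that, after reordering, there is $r\le n/2$ with $\chi_{i+1}^\sigma=\chi_i^{-1}$ for $i=1,3,\dots,2r-1$ and $\chi_i|_{F^\times}=1$ for $i>2r$. For irreducible $\pi(\chi)$ this is the main theorem of [M1] (Theorem 3.2, with reordering understood as in its Proposition 3.1). We do not assume irreducibility.

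### Earlier proofs

The case $n=2$ is due to Hakim [H] and Flicker–Hakim [FH]. Matringe [M1] proves necessity using the double cosets $B\backslash G/H$, Flicker's theorem that irreducible distinguished representations satisfy $\pi^\vee\simeq\pi^\sigma$, and a combinatorial argument. His proof of sufficiency uses Kirillov models and gamma factors.

The simplest proof I know of comes from specializing later work: Matringe's classification of distinguished generic representations [M2], and Offen's treatment of induced representations for symmetric spaces [O]. The latter gives a criterion for arbitrary cuspidal inducing data, so it also covers reducible $\pi(\chi)$. This proof has two halves.

* **Necessity.** Filter by double cosets and use the modulus identity of Jacquet–Lapid–Rogawski and Lapid–Rogawski [JLR, LR].
* **Sufficiency.** First reorder the characters, using intertwining operators or the independence of an irreducible $\pi(\chi)$ from the ordering. Next construct a functional on each $GL_2$ block $\pi(\mu,\mu^{-\sigma})$. The natural integral can diverge, so this takes meromorphic continuation (in general, Blanc–Delorme [BD]) or a separate study of $GL_2$. Finally, induce in stages and integrate over a closed orbit.

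### What is new

The contribution is the proof, which removes all three steps of the second half. We let $B$ act on $G/H$ and take coinvariants under a subgroup $B^0$ with $B/B^0\simeq\mathbb Z^n$. Each orbit then gives a cyclic module over a commutative ring, and Nakayama's lemma shows that distinction is detected by an *exact* functor. Both implications follow at once (Proposition 1).

What remains is two short pieces of linear algebra, Lemmas 2 and 3. Their statements are known (see [S, JLR, M1] and [JLR, LR] respectively), and we prove them from scratch. For Lemma 2, a minimal choice of vectors replaces the Bruhat decomposition and the cohomological lemmas of [M1].

Filtering the Jacquet module of $C_c^\infty(G/H)$ by Borel orbits is an established technique, used notably by Sakellaridis [Sa]. I do not know of an earlier proof of this theorem by Nakayama's lemma, but the attributions here are from memory and I could not search the literature.

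## 2. Textbook facts

Besides Nakayama's lemma and exactness of localization, we use only the following three general facts, found in [BZ, §§1–2].

An *$\ell$-space* is a Hausdorff, locally compact, totally disconnected space $X$. We write $\mathcal S(X)$ for its locally constant, compactly supported functions. A group acting on $X$ acts on $\mathcal S(X)$ by $(gf)(x)=f(g^{-1}x)$.

Let $Q$ be a closed subgroup of $G$. Let $\delta_Q(q)$ be the factor by which $x\mapsto qxq^{-1}$ multiplies Haar volumes in $Q$. If $Q$ is the unit group of an $F$-subalgebra $A\subset M_n(K)$, then $\delta_Q(q)=|\det_F(\operatorname{Ad}q\mid A)|_F$. This agrees with the formula for $\delta_B$ above, and $\delta_G$ and $\delta_H$ are trivial.

**(F1) Frobenius reciprocity and duality.** Let $\rho$ be a character of a closed subgroup $S\subset Q$. Write $\operatorname{ind}$ for unnormalized compact induction and $\vee$ for the smooth dual. Then
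$$\operatorname{Hom}_Q(V,\operatorname{Ind}_S^Q\rho)\simeq\operatorname{Hom}_S(V,\rho),\qquad (\operatorname{ind}_S^Q\rho)^\vee\simeq\operatorname{Ind}_S^Q(\rho^{-1}\delta_S\delta_Q^{-1}),$$
and $\operatorname{Hom}_Q(V,W^\vee)\simeq\operatorname{Hom}_Q(W,V^\vee)$. Since $\mathcal S(Q/S)\simeq\operatorname{ind}_S^Q1$, it follows that for a character $\xi$ of $Q$,
$$\dim\operatorname{Hom}_Q(\mathcal S(Q/S),\xi)=\begin{cases}1&\text{if }\xi=\delta_Q\delta_S^{-1}\text{ on }S,\\0&\text{otherwise.}\end{cases}\tag{1}$$

**(F2) Orbit filtration.** Suppose $Q$ acts continuously on an $\ell$-space $X$ with finitely many orbits. Then each orbit $O$ is locally closed and homeomorphic to $Q/S$, where $S$ is the stabilizer of one of its points. Moreover, $\mathcal S(X)$ has a finite $Q$-stable filtration whose successive quotients are the $\mathcal S(O)$.

**(F3) Exactness of coinvariants.** If $Q$ is an increasing union of compact open subgroups, the functor $V\mapsto V_Q=V/\langle qv-v\rangle$ is exact.

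## 3. One orbit is enough

**Proposition 1.** *Let $B$ act continuously on an $\ell$-space $X$ with finitely many orbits, and let $\xi$ be a character of $B$. Then*
$$\operatorname{Hom}_B(\mathcal S(X),\xi)\ne0\iff \operatorname{Hom}_B(\mathcal S(O),\xi)\neq0\ \text{ for some orbit }O.$$

*Proof.* Let $B^0\subset B$ consist of the matrices whose diagonal entries have absolute value $1$. It is open and normal, and $B/B^0\simeq\mathbb Z^n$. It is the increasing union, over $k\ge1$, of its compact open subgroups defined by $|b_{ij}|_K\le k^{j-i}$ for $i<j$.

Let $R$ be the commutative ring $\mathbb C[B/B^0]$, and let $\mathfrak m$ be its augmentation ideal, which is maximal. By (F3),
$$J(V)=(V\otimes\xi^{-1})_{B^0}$$
is an exact functor from representations of $B$ to $R$-modules. The space $\operatorname{Hom}_B(V,\xi)$ is the linear dual of $J(V)/\mathfrak mJ(V)$. So, *if $J(V)$ is finitely generated*, Nakayama's lemma gives
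$$\operatorname{Hom}_B(V,\xi)\ne0\iff J(V)_{\mathfrak m}\ne0,\tag{2}$$
where the subscript $\mathfrak m$ denotes localization.

An orbit $O$ is a disjoint union of open $B^0$-orbits $Y$, which $B$ permutes transitively. Hence
$$J(\mathcal S(O))=\bigoplus_Y(\mathcal S(Y)\otimes\xi^{-1})_{B^0}.$$
Each summand has dimension at most one, by (1) for $Q=B^0$, and $B$ permutes the summands transitively. Thus $J(\mathcal S(O))$ is generated over $R$ by one element.

By (F2) and exactness, $J(\mathcal S(X))$ has a finite filtration with quotients $J(\mathcal S(O))$, so it too is finitely generated. Since localization is exact, $J(\mathcal S(X))_{\mathfrak m}\neq0$ if and only if $J(\mathcal S(O))_{\mathfrak m}\ne0$ for some $O$. Now apply (2) to both sides. ∎

The proposition does not assert that a given functional on an orbit extends to $X$. That can fail: for $K^\times$ acting on $K$, the measure $d^\times x$ has no invariant extension, and the invariant functional on $\mathcal S(K)$ is evaluation at $0$. The proof never has to decide which functionals extend.

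## 4. Orbits and stabilizers

A *conjugation* of $K^n$ is an additive map $\theta$ with $\theta^2=1$ and $\theta(cv)=\bar c\,\theta(v)$ for $c\in K$. Fix $\alpha\in K\setminus F$. Every vector $v$ is a $K$-linear combination of the two $\theta$-fixed vectors
$$v+\theta v,\qquad \alpha v+\bar\alpha\,\theta v.\tag{3}$$
So every conjugation fixes some basis pointwise, and $G$ acts transitively on conjugations by $\theta\mapsto g\theta g^{-1}$. The stabilizer of coordinatewise conjugation is $H$. We may therefore identify the set of conjugations with $G/H$.

For $w\in\mathfrak S_n$ with $w^2=1$, let $\theta_w$ be the conjugation acting on the standard basis by $\theta_w e_i=e_{w(i)}$.

**Lemma 2.** *Every $B$-orbit in $G/H$ contains some $\theta_w$. In particular, there are finitely many orbits.*

*Proof.* Let $\theta$ be a conjugation. Define the degree of a nonzero vector to be the index of its last nonzero coordinate. For each $i$, choose $v_i$ of degree $i$ so that $w(i):=\deg\theta v_i$ is as small as possible.

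If $j<i$ and $w(j)=w(i)$, then for suitable $c$ we have $\deg\theta(v_i-cv_j)<w(i)$, while $\deg(v_i-cv_j)=i$. This contradicts minimality, so $w$ is a permutation. The vector $\theta v_i$ has degree $w(i)$ and its image under $\theta$ has degree $i$, so minimality also gives $w(w(i))\le i$ for all $i$. Since $w^2$ is a permutation, $w^2=1$.

When $i<w(i)$, replace $v_{w(i)}$ by $\theta v_i$. When $i=w(i)$, the two vectors (3) formed from $v_i$ lie in $\langle e_1,\dots,e_i\rangle$ and their span contains $v_i$. One of them therefore has degree $i$, and we replace $v_i$ by it.

Now $\deg v_i=i$ and $\theta v_i=v_{w(i)}$ for all $i$. The matrix $b$ with columns $v_1,\dots,v_n$ lies in $B$, and $b^{-1}\theta b=\theta_w$. ∎

The stabilizer $S_w$ of $\theta_w$ in $B$ is the unit group of the $F$-algebra
$$A_w=\{a\in M_n(K)\text{ upper triangular}:\ a_{w(i)w(j)}=\overline{a_{ij}}\ \text{ for all }i,j\}.$$
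Each element of $S_w$ is the product of its diagonal part, which lies in the subgroup
$$T_w=\{\operatorname{diag}(t_1,\dots,t_n)\in G:\ t_{w(i)}=\bar t_i\ \text{ for all }i\},$$
and a unipotent element of $S_w$.

**Lemma 3.** *On $S_w$ we have $\delta_{S_w}=\delta_B^{1/2}$.*

*Proof.* Both characters are trivial on a unipotent element $u$, since $\operatorname{Ad}u$ is unipotent. So let $t\in T_w$ and put $c_{ij}=|t_i/t_j|_K$. Note that $c_{w(i)w(j)}=c_{ij}$. Split the pairs $i<j$ into
$$P=\{(i,j):i<j,\ w(i)<w(j)\},\qquad N=\{(i,j):i<j,\ w(i)>w(j)\}.$$

The off-diagonal entries of elements of $A_w$ vanish outside $P$, and $w$ acts on $P$ by $(i,j)\mapsto(w(i),w(j))$.

* A two-element orbit gives one free coordinate in $K$. Conjugation by $t$ scales its measure by $c_{ij}=(c_{ij}\,c_{w(i)w(j)})^{1/2}$.
* A fixed pair gives one free coordinate in $F$. Conjugation by $t$ scales its measure by $|t_i/t_j|_F=c_{ij}^{1/2}$.

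Diagonal entries are unchanged, so $\delta_{S_w}(t)=\prod_Pc_{ij}^{1/2}$.

The map $(i,j)\mapsto(w(j),w(i))$ permutes $N$ and inverts $c_{ij}$. The positive number $\prod_Nc_{ij}$ is thus its own inverse, and equals $1$. Hence $\delta_B(t)=\prod_Pc_{ij}=\delta_{S_w}(t)^2$. ∎

## 5. Proof of the theorem

Put $\xi=\chi^{-1}\delta_B^{1/2}$. By (F1), $\operatorname{Ind}_H^G1\simeq\mathcal S(G/H)^\vee$ and $\pi(\chi)^\vee\simeq\operatorname{Ind}_B^G\xi$. Therefore
$$\begin{aligned}\operatorname{Hom}_H(\pi(\chi),\mathbb C)&\simeq\operatorname{Hom}_G(\pi(\chi),\mathcal S(G/H)^\vee)\\&\simeq\operatorname{Hom}_G(\mathcal S(G/H),\pi(\chi)^\vee)\\&\simeq\operatorname{Hom}_B(\mathcal S(G/H),\xi).\end{aligned}$$

By Lemma 2, Proposition 1 and (1), this space is nonzero if and only if, for some $w$ with $w^2=1$,
$$\chi^{-1}\delta_B^{1/2}=\delta_B\,\delta_{S_w}^{-1}\quad\text{on }S_w.$$
By Lemma 3, this equality says that $\chi$ is trivial on $S_w$, or equivalently on $T_w$.

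The group $T_w$ is a product with one factor for each cycle of $w$. A 2-cycle $(i\ \,w(i))$ gives a factor $K^\times$, on which $\chi$ is $z\mapsto\chi_i(z)\chi_{w(i)}(\bar z)$. A fixed point $i$ gives a factor $F^\times$, on which $\chi$ is $\chi_i|_{F^\times}$. So $\chi$ is trivial on $T_w$ exactly when $w$ satisfies the condition of the theorem. ∎

## References

Only [BZ] is used in the proof, for (F1)–(F3). The other references are for credit and comparison.

* **[BD]** P. Blanc, P. Delorme, *Vecteurs distributions H-invariants de représentations induites, pour un espace symétrique réductif p-adique G/H*, Ann. Inst. Fourier 58 (2008).
* **[BZ]** I. N. Bernstein, A. V. Zelevinsky, *Representations of the group GL(n,F), where F is a non-archimedean local field*, Russian Math. Surveys 31:3 (1976).
* **[FH]** Y. Flicker, J. Hakim, *Quaternionic distinguished representations*, Amer. J. Math. 116 (1994).
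* **[H]** J. Hakim, *Distinguished p-adic representations*, Duke Math. J. 62 (1991).
* **[JLR]** H. Jacquet, E. Lapid, J. Rogawski, *Periods of automorphic forms*, J. Amer. Math. Soc. 12 (1999).
* **[LR]** E. Lapid, J. Rogawski, *Periods of Eisenstein series: the Galois case*, Duke Math. J. 120 (2003).
* **[M1]** N. Matringe, *Distinguished principal series representations for GL(n) over a p-adic field*, arXiv (June 2008).
* **[M2]** N. Matringe, *Distinguished generic representations of GL(n) over p-adic fields*, Int. Math. Res. Not. (2011).
* **[O]** O. Offen, *On parabolic induction associated with a p-adic symmetric space*, J. Number Theory 170 (2017).
* **[S]** T. A. Springer, *Some results on algebraic groups with involutions*, Adv. Stud. Pure Math. 6 (1985).
* **[Sa]** Y. Sakellaridis, *On the unramified spectrum of spherical varieties over p-adic fields*, Compos. Math. 144 (2008).
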